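\documentclass{article}

\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\dx}{\Delta\mathsf{x}^2}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\sinch}{sinch}
\DeclareMathOperator{\sech}{sech}

\numberwithin{equation}{section}

\title{Rindler motion is the coldest stationary motion\\ in five or more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An Unruh-DeWitt detector on a stationary worldline in the Minkowski vacuum records a detailed balance temperature $T(E)$ that generally depends on its energy gap $E$. For a massless scalar field, we compare $T(E)$ with the Unruh temperature $T_U=a/(2\pi)$ at the same proper acceleration $a$, for every accelerated stationary motion in every spacetime dimension $d\ge3$. For $d\ge5$, we prove that $T(E)\ge T_U$ at all gaps, with equality only for Rindler motion. The threshold in $d$ is sharp: the small gap limit of $T(E)/T_U$ takes exactly the values $[0,1]$ for $d=3$, $(0,1]$ for $d=4$ and $[1,\infty)$ for each $d\ge5$. We also determine the large gap limit, and show that in all dimensions it exceeds $T_U$ unless the motion is Rindler. These results strengthen the small gap classification of Parry and Louko, and prove the small gap cooling and large gap heating found numerically in $3+1$ dimensions by Good \emph{et al}. The proofs express the response as the convolution of the inertial response with a symmetric unimodal probability distribution. The same representation shows that the analytic deformation of circular motion to drifted Rindler motion does not induce an analytic deformation of the response.
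\end{abstract}

\section{Introduction}

In the Unruh effect \cite{Fulling,Davies,Unruh}, a detector that moves through the Minkowski vacuum with uniform linear acceleration $a$ (Rindler motion) is excited and de-excited as it would be in equilibrium at the temperature
\begin{equation}\label{TU}
T_U=\frac{a}{2\pi}.
\end{equation}
The transition rates are time independent on every stationary worldline \cite{Letaw,Bunney}. Circular motion is of particular interest, since it can be maintained inside a storage ring or an analogue spacetime laboratory \cite{BellLeinaas,Gooding}. On a general stationary worldline, the ratio of the two rates defines a detailed balance temperature $T(E)$ that depends on the detector's energy gap $E$. We write $T_0$ and $T_\infty$ for its small gap and large gap limits.

How $T(E)$ compares with $T_U$ has mostly been studied one family of worldlines at a time. For a massless scalar field in $3+1$ dimensions, Good, Ju\'arez-Aubry, Moustos and Temirkhan \cite{Good} gave numerical evidence that the other accelerated stationary motions are colder than Rindler motion at small gaps and hotter at large gaps. In $2+1$ and $3+1$ dimensions, the limits $T_0$ and $T_\infty$ were found for circular motion by Biermann \emph{et al.}\ \cite{Biermann} and for drifted Rindler motion by Parry and Louko \cite{PL}, who expected the large gap heating by the drift to persist in all dimensions. Parry and Louko also obtained a result for all accelerated stationary motions in all dimensions $d\ge3$: $T_0$ is finite and non-zero, except for circular and parator motion in $2+1$ dimensions, where it vanishes. Subsequent work has examined finite interaction times in $2+1$ dimensions \cite{Waiting,OneSign,Han}. We know of no earlier inequality between $T(E)$ and $T_U$ that covers all stationary motions.

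In this paper we establish such inequalities. For every accelerated stationary motion other than Rindler motion, we prove that
\begin{subequations}\label{main}
\begin{align}
&T(E)>T_U \ \text{ for all } E\ne0, \ \text{ and } \ T_0>T_U, && \text{when } d\ge5, \label{main a}\\
&T_0<T_U, && \text{when } d=3,4, \label{main b}\\
&T_\infty>T_U, && \text{when } d\ge3. \label{main c}
\end{align}
\end{subequations}
Our main result is \eqref{main a}. It replaces the statement $T_0\neq0$ of \cite{PL} by the optimal lower bound, and it extends that bound to all gaps. It also shows that the familiar small gap cooling is a low-dimensional phenomenon, which is reversed for every motion as soon as $d\ge5$. Inequalities \eqref{main b} and \eqref{main c} prove the numerical observation of \cite{Good} and confirm the expectation of \cite{PL}. Table \ref{TABLE} gives the exact ranges of the limiting temperatures. We further settle a question left open in \cite{PL}, by showing that the response at fixed gap is not analytic in the parameters of the motion at the parator family.

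\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Dimension & Range of $T_0/T_U$ & Range of $T_\infty/T_U$ & $T(E)-T_U$, non-Rindler motion\\
\hline
$d=3$ & $[0,1]$ & $[1,\infty)$ & takes both signs\\
$d=4$ & $(0,1]$ & $[1,\infty)$ & takes both signs\\
each $d\ge5$ & $[1,\infty)$ & $[1,\infty)$ & positive at every gap\\
\hline
\end{tabular}
\caption{Limiting temperatures over all accelerated stationary motions. In every range, the value $1$ is attained only by Rindler motion.}
\label{TABLE}
\end{table}

Our setting is that of \cite{PL}. A pointlike two-level Unruh-DeWitt (UDW) detector \cite{Unruh,DeWitt} is coupled linearly to a real massless scalar field in the Minkowski vacuum, and the transition rates are computed in first-order perturbation theory at long interaction times.

The proofs rest on two observations. First, the response in any stationary motion is the inertial response averaged over a random shift of the gap, and the distribution of the shift is symmetric and unimodal. Second, any stationary motion can be deformed to Rindler motion, at fixed $a$, in such a way that this distribution changes by the fourth derivative of another symmetric unimodal measure. For $d=5,6$ this gives \eqref{main a} directly. For $d=7,8$ we need a second deformation and some explicit tail estimates, and a recursion then covers all higher dimensions. The probabilistic tools are classical: the theorems of Khinchin and Wintner on unimodality \cite{DJ}, Birnbaum's peakedness order \cite{Birnbaum}, and Karamata's Tauberian theorem \cite{Feller}.

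Section \ref{sec:worldlines} puts the spacetime interval of a general stationary worldline in a normal form. Section \ref{sec:model} derives the convolution formula for the response and the two deformations. Section \ref{sec:asymptotics} treats the large and small gap limits, and Section \ref{sec:main} proves \eqref{main a}. We conclude in Section \ref{sec:conclusions}. Three appendices contain the positivity and tail estimates.

We set $\hbar=c=k_B=1$ and use the mostly plus metric in $d\ge3$ spacetime dimensions. Throughout,
\begin{equation}
m=d-2,\qquad \beta=\frac{2\pi}{a},\qquad \sinch z=\frac{\sinh z}{z}.
\end{equation}
The symbol $x_+^n$ means $x^n$ for $x>0$ and $0$ otherwise. The letter $p$ always denotes an element of $\{\frac12,1,\frac32,\dots\}$.

\section{Stationary worldlines}\label{sec:worldlines}

In this section we write the spacetime interval $\dx(s)=\bigl(\mathsf{x}(s)-\mathsf{x}(0)\bigr)^2$ in a form that covers all stationary worldlines with proper acceleration $a>0$.

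A stationary worldline is an orbit of a Killing vector, so its velocity as a function of proper time is $u(\tau)=e^{\tau A}u(0)$ for a Lorentz generator $A$. Every Lorentz generator is an orthogonal direct sum of planar rotations, a zero block, and at most one boost or null rotation (see \cite{Bunney}, Section II\,B). Let $c_1,\dots,c_J>0$ be the squared lengths of the non-zero projections of $u(0)$ on the rotation planes, where $J=0$ is allowed, and let $\Omega_j>0$ be the corresponding frequencies. If $A$ contains a boost with parameter $\kappa>0$, then
\begin{equation}\label{uu boost}
-u(s)\cdot u(0)=1+C(\cosh\kappa s-1)+\sum_{j\ge1}c_j(1-\cos\Omega_js),\qquad C=1+c_0+\sum_{j\ge1}c_j,
\end{equation}
where $c_0\ge0$ is the squared length of the projection on the zero block. In this case we set $q_0=C\kappa^2$. If $A$ contains no boost, we set $\kappa=0$, and
\begin{equation}\label{uu null}
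-u(s)\cdot u(0)=1+\tfrac12q_0s^2+\sum_{j\ge1}c_j(1-\cos\Omega_js).
\end{equation}
Here $q_0=\bigl(Nu(0)\bigr)^2$, where $N$ is the null rotation part of $A$, possibly zero. As $Nu(0)$ is orthogonal to $u(0)$, we have $q_0\ge0$.

Let $\lambda_0=\kappa^2$, and let $\lambda_j=-\Omega_j^2$ and $q_j=c_j\Omega_j^2$ for $j\ge1$. Integrating $(\dx)''(s)=2u(s)\cdot u(0)$ twice, we find in both cases
\begin{equation}\label{interval}
-\frac{\dx(s)}{s^2}=1+s^2\sum_{j\ge0}q_j\,\psi(\lambda_js^2),
\end{equation}
where $\psi$ is the entire function
\begin{equation}\label{psi}
\psi(w)=\frac{2\cosh\sqrt w-2-w}{w^2}=\frac13\int_0^1dt\,(1-t)^3\cosh\bigl(t\sqrt w\bigr).
\end{equation}
The Frenet-Serret equations give $\dot u^2=a^2$ and $\ddot u^2=a^2(b^2-a^2)$, where $b\ge0$ is the torsion. Comparing these with the second and fourth derivatives of \eqref{uu boost} and \eqref{uu null} at $s=0$, and using $c_0\ge0$, we obtain
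\begin{subequations}
\begin{gather}
\sum_{j\ge0}q_j=a^2,\qquad q_0\ge\lambda_0\Bigl(1+\sum_{j\ge1}\frac{q_j}{\Omega_j^2}\Bigr),\label{admissible}\\
\sum_{j\ge0}q_j\lambda_j=a^2(a^2-b^2).\label{torsion}
\end{gather}
\end{subequations}
We call a set of parameters admissible if $\lambda_0\ge0$, $\lambda_j=-\Omega_j^2<0$ and $q_j>0$ for $j\ge1$, and \eqref{admissible} holds. Admissibility is the only property of the worldline that our inequalities use. It implies $\lambda_0\le q_0\le a^2$. The conditions $\lambda_0=a^2$ and $b=0$ are each equivalent to Rindler motion.

We shall mostly work at imaginary proper time $s=-iy$, with the functions
\begin{equation}\label{hM}
h(y)=1-y^2\sum_{j\ge0}q_j\,\psi(-\lambda_jy^2),\qquad M(y)=\frac1{h(y)},\qquad \rho(y)=\dx(-iy)=\frac{y^2}{M(y)}.
\end{equation}
We denote the first positive zero of $h$ by $\beta_*$. Its existence is verified in Appendix \ref{app:M}.

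The planar motions, which have zero hypertorsion, are those in which all the weight sits at the single value $\lambda=a^2-b^2$. For these we write
\begin{equation}\label{planar}
h_\lambda(y)=\frac1{M_\lambda(y)}=1-a^2y^2\,\psi(-\lambda y^2),\qquad \lambda\le a^2.
\end{equation}
This is the analytic family of \cite{PL}, consisting of circular motion for $\lambda<0$, parator motion for $\lambda=0$ and drifted Rindler motion for $0<\lambda<a^2$, with Rindler motion at the endpoint $\lambda=a^2$. In terms of
\begin{equation}\label{ellL}
\ell_\kappa(y)=\frac{\kappa y/2}{\sin(\kappa y/2)},\qquad L_\sigma(y)=\frac1{1-\sigma^2y^2},
\end{equation}
where $\ell_0=1$, the Rindler and parator functions are
\begin{equation}
M_R=M_{a^2}=\ell_a^2,\qquad \rho_R=\frac{y^2}{M_R},\qquad M_P=M_0=L_{a/\sqrt{12}}\,.
\end{equation}

\section{Field-detector model}\label{sec:model}

In this section we recall the detector's response, express it as a convolution, and determine how it changes under two deformations of the worldline.

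\subsection{Unruh-DeWitt detector}

Up to a factor that does not depend on the motion or the gap, the transition rate of a UDW detector in stationary motion is the response function \cite{Unruh,DeWitt,PL}
\begin{equation}\label{RF}
\F(E)=k_d\lim_{\epsilon\to0^+}\int_{-\infty}^\infty ds\,\frac{e^{-iEs}}{\bigl[\dx(s-i\epsilon)\bigr]^{m/2}},\qquad k_d=\frac{\Gamma(d/2-1)}{4\pi^{d/2}}.
\end{equation}
Positive $E$ describes excitation and negative $E$ de-excitation. For odd $m$, the branch is the one that is positive at $s=0$. The detailed balance temperature is
\begin{equation}\label{T}
T(E)=\frac{E}{\log\bigl(\F(-E)/\F(E)\bigr)}.
\end{equation}
As $T$ is even, it suffices to consider it for $E>0$.

\subsection{Stationary response function as a convolution}

By the transform of a function or measure $f$ on $\mathbb{R}$ we mean
\begin{equation}
\hat f(y)=\int_{-\infty}^\infty dx\,e^{yx}f(x),
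\end{equation}
considered for sufficiently small $y>0$. The transform determines $f$, and it turns convolutions into products. The transform of $-f'$ is $y\hat f$, and that of $(-x)_+^{n-1}/(n-1)!$ is $y^{-n}$.

A finite positive measure is symmetric and unimodal if, apart from a possible atom at the origin, it has an even density that is non-increasing in $|x|$. Equivalently, it is a mixture of uniform distributions on intervals $[-r,r]$ with $r\ge0$. The convolution of two such measures is again symmetric and unimodal. These facts are due to Khinchin and Wintner; see \cite{DJ}, Chapter~1.

Let $\U$ be the set of transforms of symmetric unimodal measures that have a finite exponential moment. Then $\U$ is closed under products. By Tonelli's theorem, it is also closed under sums and integrals with non-negative weights, provided that they converge for small $y$. It contains $\sinch(ry)$, $\ell_\kappa$ and $L_\sigma$, which are the transforms of the uniform density on $[-r,r]$, the logistic density $\frac{\pi}{2\kappa}\sech^2(\pi x/\kappa)$ and the Laplace density $\frac1{2\sigma}e^{-|x|/\sigma}$.

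We show in Appendices \ref{app:M} and \ref{app:kernels} that, for all admissible parameters,
\begin{subequations}\label{positivity}
\begin{gather}
M^p\in\U,\label{Mp in U}\\
\psi'(-\mu y^2)\,M\in\U\quad\text{and}\quad\psi''(-\mu y^2)\,M\in\U\qquad\text{for all }\mu\le\lambda_0,\label{kernels in U}
\end{gather}
\end{subequations}
and that the transform in \eqref{Mp in U} converges and equals $M^p$ throughout $|y|<\beta_*$.

Since $M(0)=1$, the function $M^{m/2}$ is the transform of a symmetric unimodal probability measure $P$. Hence $\rho^{-m/2}=y^{-m}M^{m/2}$ is the transform of the convolution $f$ of $P$ with $(-x)_+^{m-1}/(m-1)!$. The identity $\hat f^{\,2}\rho^m=1$ continues analytically to the strip $0<\operatorname{Re}y<\beta_*$, so the integrand in \eqref{RF} is $e^{-iEs}\hat f(\epsilon+is)$. Fourier inversion gives $\F=2\pi k_df$, that is,
\begin{equation}\label{convolution}
\F(E)=\frac{2\pi k_d}{(m-1)!}\int P(dx)\,(x-E)_+^{m-1},\qquad \int P(dx)\,e^{yx}=M(y)^{m/2}.
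\end{equation}
This is the inertial response averaged over a shift $x$ of the gap.

Because $\beta_*$ is finite, $P$ has unbounded support, and because $P$ is unimodal, it gives positive weight to every neighbourhood of the origin. It follows that $\F(-E)>\F(E)>0$ for $E>0$, so that $T(E)$ is finite and positive. Writing $\langle\,\cdot\,\rangle$ for the average over $P$, and using $\psi(0)=\frac1{12}$, we also find
\begin{equation}\label{variance}
\langle x^2\rangle=\frac{ma^2}{12}.
\end{equation}
The variance of the shift thus depends on the motion only through $a$.

\subsection{Deformations at fixed proper acceleration}

Given admissible parameters, let $Q=\sum_{j\ge1}q_j$, and consider the family
\begin{equation}\label{family}
\frac1{M_{t,\lambda}}=1-y^2\Bigl[(a^2-tQ)\,\psi(-\lambda y^2)+t\sum_{j\ge1}q_j\,\psi(-\lambda_jy^2)\Bigr],\qquad 0\le t\le1,\quad 0\le\lambda\le\lambda_0.
\end{equation}
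We have $M_{1,\lambda_0}=M$ and $M_{0,\lambda}=M_\lambda$. Every member is admissible with the same $a$, since decreasing $t$ or $\lambda$ preserves the inequality in \eqref{admissible}. By compactness and continuity, all members are finite and positive on a common interval around $y=0$. The same holds for $M_\mu$ with $0\le\mu\le a^2$.

The first deformation removes the rotations at fixed $\lambda_0$. From \eqref{family},
\begin{equation}
\partial_tM_{t,\lambda_0}^p=p\,y^4\sum_{j\ge1}q_j\int_{\lambda_j}^{\lambda_0}d\mu\;\psi'(-\mu y^2)\,M_{t,\lambda_0}^{p+1},
\end{equation}
which lies in $y^4\U$ by \eqref{positivity}. We integrate over $t$, and then follow the planar family \eqref{planar} to Rindler motion. This gives
\begin{subequations}\label{first deformation}
\begin{align}
M^p-M_{\lambda_0}^p&\in y^4\U,\label{step 1}\\
M_\lambda^p-M_R^p&=p\,a^2y^4\int_\lambda^{a^2}d\mu\;\psi'(-\mu y^2)\,M_\mu^{p+1}\;\in\; y^4\U\qquad(0\le\lambda\le a^2).\label{step 2}
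\end{align}
\end{subequations}
In particular, $M^p-M_R^p\in y^4\U$.

The second deformation keeps the torsion fixed as well, and it gains two further powers of $y$. It produces an admissible $\tM$, with the same $a$ and $b$ as $M$, such that
\begin{equation}\label{second deformation}
M^p-\tM^p\in y^6\U,\qquad\text{and $\tM$ has $J=0$ or $\lambda_0=0$.}
\end{equation}
If $M$ itself has $J=0$ or $\lambda_0=0$, we take $\tM=M$. Otherwise $a^2-tQ\ge q_0>0$, and we define $\lambda(t)$ by
\begin{equation}
(a^2-tQ)\lambda(t)+t\sum_{j\ge1}q_j\lambda_j=a^2(a^2-b^2).
\end{equation}
Then $\lambda(1)=\lambda_0$ and $(a^2-tQ)\lambda'(t)=\sum_{j\ge1}q_j\bigl(\lambda(t)-\lambda_j\bigr)$, which is positive while $\lambda(t)\ge0$. We decrease $t$ from $1$ until $t$ or $\lambda(t)$ reaches zero, and we call the endpoint $\tM$. The path stays within \eqref{family}. With $\Psi(\mu)=\psi(-\mu y^2)$, Taylor's theorem gives
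\begin{align}
\frac{d}{dt}M_{t,\lambda(t)}^p&=p\,y^2M_{t,\lambda(t)}^{p+1}\sum_{j\ge1}q_j\Bigl[\Psi(\lambda_j)-\Psi\bigl(\lambda(t)\bigr)-\bigl(\lambda_j-\lambda(t)\bigr)\Psi'\bigl(\lambda(t)\bigr)\Bigr]\notag\\
&=p\,y^6\sum_{j\ge1}q_j\int_{\lambda_j}^{\lambda(t)}d\mu\,(\mu-\lambda_j)\,\psi''(-\mu y^2)\,M_{t,\lambda(t)}^{p+1}.
\end{align}
This lies in $y^6\U$ by \eqref{positivity}, and \eqref{second deformation} follows by integration over $t$.

\subsection{Non-analyticity at parator motion}

The interval in the planar family is analytic in $\lambda$. It was left open in \cite{PL} whether $\F(E)$ is analytic too, especially at $\lambda=0$. We now show that it is not, for any $E\ne0$ and $d\ge3$. The obstruction comes from the thresholds that appear in the mode sum for circular motion (see \cite{Biermann} for $d=3$).

For $\lambda=-\Omega^2$ we have $M_\lambda=(1-v^2)/\bigl(1-v^2\sinch^2(\Omega y/2)\bigr)$, where $v^2=a^2/(a^2+\Omega^2)$. Expanding in powers of $v^2$, we find from \eqref{convolution}
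\begin{subequations}
\begin{align}
\F(E)&=2\pi k_d\,\Omega^{m-1}(1-v^2)^{m/2}\sum_{n=0}^\infty\frac{(m/2)_n}{n!}\,v^{2n}f_n(E/\Omega),\label{spline sum}\\
f_n(x)&=\frac1{(2n+m-1)!}\sum_{j=-n}^n(-1)^{n-j}\binom{2n}{n-j}(j-x)_+^{2n+m-1},
\end{align}
\end{subequations}
where $(\,\cdot\,)_n$ is the Pochhammer symbol and $\hat f_n=y^{-m}\sinch^{2n}(y/2)$.

Fix an integer $N\ge1$ and let $r=2N+m-1$. Near $x=\pm N$, the functions $f_n$ with $n<N$ are polynomials, whereas the $r$th derivative of $f_N$ has a jump. For $n>N$, $f_n$ is the convolution of the $C^r$ piecewise polynomial $f_{N+1}$ with a probability measure supported in $[-n,n]$. Its derivatives up to order $r$ therefore grow at most polynomially in $n$ on compact sets, and the terms with $n>N$ in \eqref{spline sum} sum to a $C^r$ function of $\Omega>0$.

Hence, at fixed $a$ and $E$, the response fails to be smooth at $\lambda=-E^2/N^2$ for every $N$. These points accumulate at $\lambda=0$, so the response is not analytic there.

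\section{Temperature asymptotics}\label{sec:asymptotics}

In this section we find the large and small gap temperatures for a general stationary motion, and we prove \eqref{main b} and \eqref{main c}.

\subsection{Large gap limit}

For circular and drifted Rindler motion in $2+1$ and $3+1$ dimensions, contour integration shows that $T_\infty$ is fixed by the first imaginary zero of the spacetime interval \cite{Biermann,PL}. A related rule for non-stationary motion in $1+1$ dimensions is given in \cite{Matsuda}. The positivity of $P$ lets us treat all stationary motions without locating any complex zeroes. We claim that
\begin{equation}\label{Tinf}
T_\infty=\frac1{\beta_*}\qquad\text{for all }d\ge3.
\end{equation}

By \eqref{convolution}, $\F(-E)/E^{m-1}$ tends to a positive constant as $E\to\infty$, and $\F(E)=O(e^{-yE})$ for every $0<y<\beta_*$. For a matching lower bound we use Karamata's theorem (\cite{Feller}, Section XIII.5): if a positive measure on $[0,\infty)$ has Laplace transform asymptotic to $C_1\epsilon^{-\nu}$ as $\epsilon\to0^+$, with $C_1,\nu>0$, then its mass on $[0,X]$ is asymptotic to $C_1X^\nu/\Gamma(\nu+1)$ as $X\to\infty$.

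The Laplace transform of $e^{\beta_*x}P(dx)$ on $[0,\infty)$ is $M(\beta_*-\epsilon)^{m/2}+O(1)$. This has the required form, because $\beta_*$ is a zero of finite order of the entire function $h$. For any $\delta>0$, the mass of $e^{\beta_*x}P(dx)$ between $(1+\delta)E$ and $(1+2\delta)E$ therefore diverges as $E\to\infty$. By \eqref{convolution}, $\F(E)\ge e^{-(1+2\delta)\beta_*E}$ for large $E$. Hence $-E^{-1}\log\F(E)\to\beta_*$, which proves \eqref{Tinf}.

We show in Appendix \ref{app:kernels} that $\psi'(w)>0$ and $\psi''(w)>0$ for $w>-4\pi^2$. For $0<y\le\beta$, the function $\mu\mapsto\psi(-\mu y^2)$ is thus strictly decreasing and strictly convex on $\mu\le a^2$. It follows that $h_\lambda(y)$ is strictly increasing in $\lambda$, and, by Jensen's inequality and \eqref{torsion}, that $h(y)\le h_{a^2-b^2}(y)$. The first positive zero of $h_{a^2}$ is $\beta$. Comparing first zeroes, we obtain
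\begin{equation}\label{Tinf chain}
T_\infty\ \ge\ T_\infty^{\text{planar}}(a,b)\ \ge\ T_U,
\end{equation}
where the middle term is the large gap temperature of the planar motion with the same $a$ and $b$. It is strictly increasing in $b$. The first inequality is an equality only for planar motion, and the second only for $b=0$. This proves \eqref{main c}.

By \eqref{Tinf}, the planar values of $T_\infty/T_U$ are the same in all dimensions. In $3+1$ dimensions they fill $[1,\infty)$ \cite{Biermann,PL}, which gives the third column of Table \ref{TABLE}.

\subsection{Small gap limit}

At real proper time we have $M(is)=-s^2/\dx(s)$. The integral in \eqref{psi} shows that $\psi(\lambda s^2)<\psi(a^2s^2)$ for $\lambda<a^2$ and $s\ne0$, and the closed form shows that $\psi\ge0$ on the real line. For any non-Rindler motion, therefore,
\begin{equation}\label{pointwise}
0<M_R(is)<M(is)\le1\qquad(s\neq0).
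\end{equation}

In $2+1$ and $3+1$ dimensions, the small gap expansions in Section 5 of \cite{PL} give
\begin{subequations}
\begin{align}
T_0&=\frac\pi4\left(\int_0^\infty ds\,M(is)^{1/2}\right)^{-1}&&(d=3),\label{T0 3}\\
T_0&=\frac1\pi\int_0^\infty ds\,\frac{1-M(is)}{s^2}&&(d=4),\label{T0 4}
\end{align}
\end{subequations}
where \eqref{T0 3} is read as zero when the integral diverges. Both expressions equal $T_U$ for Rindler motion. By \eqref{pointwise}, both are strictly smaller for any other motion, which proves \eqref{main b}.

For $d=3$, the planar motions already realise every value of $T_0/T_U$ in $[0,1]$ \cite{PL}. For $d=4$, \eqref{T0 4} is positive. As $\lambda\to-\infty$ in the planar family, $M_\lambda(is)\to1$ pointwise, and \eqref{pointwise} bounds the integrand by the Rindler integrand. By dominated convergence, $T_0$ is continuous in $\lambda$ and tends to zero in this limit, so the range is $(0,1]$.

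For $d\ge5$, the response \eqref{convolution} is continuously differentiable, and
\begin{equation}\label{T0 moments}
T_0=-\frac{\F(0)}{2\F'(0)}=\frac{\langle|x|^{m-1}\rangle}{2(m-1)\langle|x|^{m-2}\rangle}.
\end{equation}
The origin of the reversal between $d=4$ and $d=5$ can now be seen. In any dimension,
\begin{equation}\label{first moment}
\langle|x|\rangle=\frac2\pi\int_0^\infty ds\,\frac{1-M(is)^{m/2}}{s^2},
\end{equation}
and by \eqref{pointwise} this is largest for Rindler motion. For $d=4$ we have $T_0=\frac12\langle|x|\rangle$, whereas for $d=5$, \eqref{variance} and \eqref{T0 moments} give $T_0=a^2/\bigl(16\langle|x|\rangle\bigr)$.

\section{Minimality of the Unruh temperature in five or more dimensions}\label{sec:main}

In this section we prove \eqref{main a}. We assume until Section \ref{sec:sharp} that the motion is not Rindler, so that $\lambda_0<a^2$ and $b>0$.

\subsection{Preamble: Detailed balance as an inequality}

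For a function or distribution $f$, we measure the departure from detailed balance at temperature $T_U$ by
\begin{equation}
D_f(x)=f(x)-e^{-\beta x}f(-x),\qquad x>0.
\end{equation}
We write $\hat f\in\Hh$ if $D_f\ge0$ on $(0,\infty)$ in the sense of distributions. We write $\hat f\in\Hh_+$ if for every $X>0$ there is an $\varepsilon>0$ such that $D_f(x)\ge\varepsilon x$ on $(0,X)$. Both classes are closed under sums and integrals with positive weights, and $\Hh+\Hh_+\subset\Hh_+$.

We shall prove that
\begin{equation}\label{claim}
K\rho^{-m/2}\in\Hh_+\qquad\text{for all integers }m\ge3\text{ and all non-zero }K\in\U.
\end{equation}
The factor $K$ is included for the sake of the recursion in $m$. For $K=1$, \eqref{claim} and the continuity of $\F$ give $\F(E)>e^{-\beta E}\F(-E)$ for all $E>0$, which is $T(E)>T_U$. They also give $D_\F'(0)=2\F'(0)+\beta\F(0)>0$, which by \eqref{T0 moments} is $T_0>T_U$. Thus \eqref{claim} implies \eqref{main a}.

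We need three properties of these classes. The first is
\begin{equation}\label{H1}
\U\subset\Hh,\qquad y\,\U\subset\Hh.
\end{equation}
Indeed, if $g$ is symmetric and unimodal, then $D_g=(1-e^{-\beta x})g\ge0$ and $D_{-g'}=-(1+e^{-\beta x})g'\ge0$ on $x>0$.

The second is that a Laplace factor makes these inequalities strict:
\begin{equation}\label{H2}
L_\sigma K\in\Hh_+,\qquad yL_\sigma K\in\Hh_+\qquad\text{for }\sigma>0\text{ and non-zero }K\in\U.
\end{equation}
The density $g$ with transform $L_\sigma K$ is continuous and everywhere positive, which gives the first statement. For the second, it suffices to take $K=\sinch(ry)$, since a general $K$ is a mixture of these. For $x>0$ we then have
\begin{equation}
-g'(x)=\frac{e^{-\max(x,r)/\sigma}\sinh\bigl(\min(x,r)/\sigma\bigr)}{2\sigma r},
\end{equation}
which becomes $e^{-x/\sigma}/(2\sigma^2)$ when $r=0$. On any $(0,X)$ this is bounded below by a positive multiple of $x$.

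The third is that multiplication by the Rindler Wightman function preserves $\Hh$:
\begin{equation}\label{H3}
f\ge0\ \text{ and }\ \hat f\in\Hh\quad\Longrightarrow\quad\rho_R^{-p}\hat f\in\Hh.
\end{equation}
By iteration it suffices to take $p=\frac12$. The function $\rho_R^{-1/2}=\ell_a/y$ is the transform of the Fermi factor $1/(e^{\beta x}+1)$, in agreement with the known Rindler response in $2+1$ dimensions \cite{Takagi}. The convolution $g$ of $f$ with this factor is non-negative, and it satisfies
\begin{equation}
D_g(E)=\frac12\int_0^\infty dx\;e^{\beta(x-E)/2}D_f(x)\left[\sech\frac{\beta(E-x)}2-\sech\frac{\beta(E+x)}2\right].
\end{equation}
The bracket is positive for $E,x>0$, and \eqref{H3} follows. In particular, $K\rho_R^{-p}\in\Hh$ for all $K\in\U$.

\subsection{4+1 and 5+1 dimensions}

Let $m=3$ or $4$, and let $p=m/2$. By \eqref{first deformation}, there is a $U\in\U$ such that
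\begin{equation}\label{m34}
K\rho^{-p}=K\rho_R^{-p}+y^{4-m}KU+p\,a^2\int_{\lambda_0}^{a^2}d\mu\;y^{4-m}K\,\psi'(-\mu y^2)\,M_\mu^{p+1}.
\end{equation}
The first term lies in $\Hh$ by \eqref{H3}. As $4-m$ is $1$ or $0$, the second lies in $\Hh$ by \eqref{H1}. For $\mu>0$, equation \eqref{kernel series} expresses $\psi'(-\mu y^2)M_\mu$ as a positive sum of terms, each of which is a Laplace factor times a non-zero element of $\U$. The integrand in \eqref{m34} hence lies in $\Hh_+$ by \eqref{H2}. Since $\lambda_0<a^2$, this proves \eqref{claim} for $m=3,4$.

\subsection{6+1 and 7+1 dimensions}\label{sec:78}

Let $m=5$ or $6$, and let $p=m/2$. The power $y^{4-m}$ is now negative, so \eqref{H1} no longer applies to the terms in \eqref{m34}. We therefore first pass to the function $\tM$ of \eqref{second deformation}. Let $\tilde\lambda$ be its value of $\lambda_0$, and note that $\tilde\lambda<a^2$ because $b>0$. Applying \eqref{first deformation} to $\tM$, we obtain
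\begin{subequations}
\begin{align}
K\rho^{-p}&=K\rho_R^{-p}+y^{6-m}KU+y^{4-m}KR_1+y^{4-m}KR_2,\label{m56}\\
R_1&=p\,a^2\int_{\tilde\lambda}^{a^2}d\mu\;\psi'(-\mu y^2)\,M_\mu^{p+1},\label{R1}\\
R_2&=y^{-4}\bigl(\tM^p-M_{\tilde\lambda}^p\bigr),
\end{align}
\end{subequations}
with $U,R_1,R_2\in\U$. The first two terms in \eqref{m56} lie in $\Hh$, by \eqref{H3} and \eqref{H1}.

If $\tM$ has $J=0$, then $R_2=0$. Otherwise $\tilde\lambda=0$, and \eqref{hM} gives
\begin{equation}
\tM-M_P=y^4BM_P\tM,\qquad B=\sum_{j\ge1}\tilde q_j\int_{\lambda_j}^0d\mu\;\psi'(-\mu y^2),
\end{equation}
where $\tilde q_j$ are the weights of $\tM$. We have $B\in\U$ by Appendix \ref{app:neg}. Writing
\begin{equation}
\tM^p-M_P^p=\tM^{p-2}\bigl(\tM+M_P\bigr)\bigl(\tM-M_P\bigr)+M_P^2\bigl(\tM^{p-2}-M_P^{p-2}\bigr),
\end{equation}
and applying \eqref{step 1} to the last term, we find
\begin{equation}\label{R2}
R_2=B\tM^pM_P+B\tM^{p-1}M_P^2+U_1M_P^2,\qquad U_1\in\U.
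\end{equation}

Thus $R_1$ contains several drifted Rindler factors, and $R_2$ contains parator factors. These factors force the corresponding measures to be sufficiently spread out, whatever the remaining factors may be. We make this quantitative in Appendix \ref{app:tails}, with the outcome
\begin{equation}\label{tail outcome}
y^{4-m}KR_1\in\Hh_+,\qquad y^{4-m}KR_2\in\Hh.
\end{equation}
Together with \eqref{m56}, this proves \eqref{claim} for $m=5,6$.

\subsection{Higher dimensions}

Let $m\ge7$, and assume \eqref{claim} for $m-2$ and $m-4$. By \eqref{first deformation}, $M-M_R=y^4U$ with a non-zero $U\in\U$, so that $\rho^{-1}=\rho_R^{-1}+y^2U$. Using $y^2\rho^{-1}=M$, we obtain the recursion
\begin{equation}\label{recursion}
K\rho^{-m/2}=\rho_R^{-1}\,K\rho^{-(m-2)/2}+(KUM)\,\rho^{-(m-4)/2}.
\end{equation}
The function $K\rho^{-(m-2)/2}$ lies in $\Hh$ by assumption, and it is the transform of a non-negative function. The first term in \eqref{recursion} therefore lies in $\Hh$ by \eqref{H3}. The second lies in $\Hh_+$ by assumption, because $KUM$ is a non-zero element of $\U$.

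As the cases $m=3,4,5,6$ have been established, \eqref{claim} holds for all $m\ge3$ by induction. This completes the proof of \eqref{main a}.

\subsection{Range of the small gap temperature}\label{sec:sharp}

It remains to show that $T_0/T_U$ takes every value in $[1,\infty)$ when $d\ge5$. Along the planar family, $M_\lambda$ depends continuously on $\lambda$ in a neighbourhood of $y=0$. The absolute moments of $P$, and hence $T_0$ in \eqref{T0 moments}, are therefore continuous in $\lambda$. The logarithmic convexity of the moments gives
\begin{equation}
T_0\ge\frac{\langle x^2\rangle}{2(m-1)\langle|x|\rangle}=\frac{ma^2}{24(m-1)\langle|x|\rangle}.
\end{equation}
As $\lambda\to-\infty$, dominated convergence in \eqref{first moment} shows that $\langle|x|\rangle\to0$, and so $T_0\to\infty$. Since $T_0=T_U$ at $\lambda=a^2$, this completes Table \ref{TABLE}.

\section{Conclusions}\label{sec:conclusions}

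We have compared the detailed balance temperature with the Unruh temperature for all accelerated stationary motions in the Minkowski vacuum of a massless scalar field. In five or more dimensions, Rindler motion is the unique coldest motion of a given proper acceleration, at every gap. In $2+1$ and $3+1$ dimensions it is the unique coldest motion in the large gap limit, but the unique hottest in the small gap limit. The contrast is greatest for slow circular motion at fixed proper acceleration, where $T_0$ vanishes for $d=3$, tends to zero for $d=4$, and diverges for $d\ge5$.

The dimension entered the proof of \eqref{main a} only through the exponent $m$ in \eqref{RF}, so the bound also applies to other couplings in low dimensions. By Wick's theorem, a coupling to the $n$th normal ordered power of the scalar field has $m=n(d-2)$. A quadratically coupled detector in $3+1$ dimensions hence satisfies \eqref{main a}. A coupling to the scalar density of a massless Dirac field in $d$ dimensions gives the response of the linearly coupled scalar field in $2d$ dimensions \cite{LoukoToussaint}. Such a detector therefore satisfies \eqref{main a} in both $2+1$ and $3+1$ dimensions.

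Our arguments rely on the Wightman function being a power of the spacetime interval, and they do not cover massive fields or finite interaction times. They also do not determine how many times $T(E)$ crosses $T_U$ when $d=3$ or $4$.

\appendix

\section{Unimodality of the gap shift}\label{app:M}

In this appendix we show that $\beta_*$ exists, and we prove \eqref{Mp in U}.

From \eqref{psi} we have $1+\Omega^2y^2\psi(\Omega^2y^2)=\sinch^2(\Omega y/2)$ and $1-\kappa^2y^2\psi(-\kappa^2y^2)=\ell_\kappa^{-2}$. With $c_j=q_j/\Omega_j^2$ and $\kappa=\sqrt{\lambda_0}$, we can therefore write \eqref{hM} as
\begin{equation}\label{h split}
h=\frac CG-V,\qquad V=c_0+\sum_{j\ge1}c_j\sinch^2(\Omega_jy/2),
\end{equation}
where
\begin{subequations}
\begin{align}
&G=\ell_\kappa^2, && C=q_0/\kappa^2, && c_0=C-1-\textstyle\sum_{j\ge1}c_j && \text{for }\kappa>0,\\
&G=L_{\sqrt{q_0/(12C)}}\,, && C=1+\textstyle\sum_{j\ge1}c_j, && c_0=0 && \text{for }\kappa=0.
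\end{align}
\end{subequations}
Admissibility gives $c_0\ge0$, so $V\in\U$. We also have $G^p\in\U$. For $\kappa>0$ this holds because $2p$ is an integer. For $\kappa=0$ it holds because
\begin{equation}
L_\sigma^p=\frac1{\Gamma(p)}\int_0^\infty dt\;t^{p-1}e^{-t}\,e^{t\sigma^2y^2}
\end{equation}
is the transform of a mixture of centred Gaussians. In both cases the transform converges up to the first positive pole of $G$.

At this pole $h=-V\le0$. If there is no pole, then $G=1$ and $J\ge1$, so that $h\to-\infty$ as $y\to\infty$. Hence $\beta_*$ exists, and it does not exceed the first pole of $G$. For $|y|<\beta_*$ we have $0\le GV<C$, and so
\begin{equation}\label{M series}
M^p=C^{-p}G^p\sum_{n=0}^\infty\frac{(p)_n}{n!}\left(\frac{GV}C\right)^n
\end{equation}
is a convergent sum of elements of $\U$. This proves \eqref{Mp in U} on the stated interval.

Taking $p=1$ in \eqref{M series}, we also obtain the factorisation
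\begin{equation}\label{chi}
M=\ell_\kappa^2\,\chi,\qquad\chi\in\U.
\end{equation}
For the planar motion $M_\mu$ with $\mu=\kappa^2\in(0,a^2]$, the second factor is
\begin{equation}\label{chi mu}
\chi_\mu=(1-v^2)\sum_{n=0}^\infty v^{2n}\ell_\kappa^{2n},\qquad v^2=1-\frac{\kappa^2}{a^2},
\end{equation}
where $v$ is the drift speed.

\section{Derivatives of $\psi$}\label{app:kernels}

In this appendix we prove \eqref{kernels in U}, treating the two signs of $\mu$ separately.

\subsection{$\mu\le0$}\label{app:neg}

For any continuous $k\ge0$ on $[0,1]$, the identity $\sinh(t\sqrt w)/\sqrt w=\int_0^tdu\cosh(u\sqrt w)$ gives
\begin{equation}
\frac d{dw}\int_0^1dt\,k(t)\cosh\bigl(t\sqrt w\bigr)=\int_0^1du\left(\frac12\int_u^1dt\;t\,k(t)\right)\cosh\bigl(u\sqrt w\bigr).
\end{equation}
The new weight is non-negative and non-increasing. We apply this identity once and twice to \eqref{psi}, and we set $w=-\mu y^2$, so that $\sqrt w=\sqrt{|\mu|}\,y$. It follows that $\psi'(-\mu y^2)$ and $\psi''(-\mu y^2)$ themselves lie in $\U$. Multiplying by $M$ gives \eqref{kernels in U}.

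\subsection{$0<\mu\le\lambda_0$}

Let $S(w)=1+w\psi(w)=\sinch^2(\sqrt w/2)$, and let $r_k=(w+4\pi^2k^2)^{-1}$ for $k\ge1$. The partial fraction expansions of $\coth$ and $1/\sinh^2$ give
\begin{equation}
\frac{S'}S=2\sum_kr_k,\qquad\frac1S=1+2w\sum_k(w-4\pi^2k^2)\,r_k^2.
\end{equation}
Since $w^2\psi'=wS'-S+1$, we find
\begin{subequations}\label{partial fractions}
\begin{align}
\frac{\psi'}S&=4\sum_kr_k^2,\label{pf1}\\
\frac{\psi''}S&=\left(\frac{\psi'}S\right)'+\frac{S'}S\,\frac{\psi'}S=8\sum_{j\ne k}r_j\,r_k^2.
\end{align}
\end{subequations}
In particular, $\psi'$ and $\psi''$ are positive for $w>-4\pi^2$.

At $w=-\mu y^2$ we have $1/S=\ell_{\sqrt\mu}^2$ and $r_k=(2\pi k)^{-2}L_{\sqrt\mu/(2\pi k)}$. Hence \eqref{partial fractions} shows that $\psi^{(i)}(-\mu y^2)\,\ell_{\sqrt\mu}^2\in\U$ for $i=1,2$. Next, for $0<\sqrt\mu<\kappa$ and $\vartheta=\pi\sqrt\mu/\kappa$, a standard residue calculation gives
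\begin{equation}
\frac{\ell_\kappa}{\ell_{\sqrt\mu}}=\frac{\pi\sin\vartheta}{\kappa\vartheta}\int_{-\infty}^\infty dx\,\frac{e^{yx}}{\cosh(2\pi x/\kappa)+\cos\vartheta}.
\end{equation}
The density is even and decreasing in $|x|$, so this ratio lies in $\U$. The same is trivially true when $\sqrt\mu=\kappa$. By \eqref{chi},
\begin{equation}
\psi^{(i)}(-\mu y^2)\,M=\Bigl[\psi^{(i)}(-\mu y^2)\,\ell_{\sqrt\mu}^2\Bigr]\left(\frac{\ell_\kappa}{\ell_{\sqrt\mu}}\right)^2\chi\;\in\;\U,
\end{equation}
which completes the proof of \eqref{kernels in U}.

For the planar motion with $\mu=\kappa^2>0$, \eqref{pf1} gives the explicit formula
\begin{equation}\label{kernel series}
\psi'(-\mu y^2)\,M_\mu=\frac1{360}\sum_{k=1}^\infty\omega_k\,L_{\kappa/(2\pi k)}^2\,\chi_\mu,\qquad\omega_k=\frac{90}{\pi^4k^4},\qquad\sum_{k=1}^\infty\omega_k=1.
\end{equation}

\section{Tail estimates in 6+1 and 7+1 dimensions}\label{app:tails}

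In this appendix we prove \eqref{tail outcome}. We write $n=m-4$, so that $(n,p)$ is $(1,\frac52)$ or $(2,3)$, and we normalise $K$ so that $K(0)=1$.

\subsection{Peakedness}

If $R\in\U$ is the transform of the measure $P_R$, then $y^{-n}R$ is the transform of
\begin{equation}
I_n[R](x)=\int P_R(dt)\,(t-x)_+^{n-1}.
\end{equation}
For $x>0$, symmetry gives $I_1[R](-x)=R(0)-I_1[R](x)$ and $I_2[R](-x)=I_2[R](x)+R(0)\,x$. Hence
\begin{equation}\label{criterion}
D_{I_n[R]}=\bigl(1-(-1)^ne^{-\beta x}\bigr)\bigl(I_n[R]-R(0)N_n\bigr),\qquad N_1=\frac1{e^{\beta x}+1},\quad N_2=\frac x{e^{\beta x}-1}.
\end{equation}
We must therefore bound $I_n[R]$ from below by $R(0)N_n$ on $x>0$.

For $R,R'\in\U$ with $R(0)=R'(0)=1$, we write $R\succeq R'$ if $I_1[R]\ge I_1[R']$ on $x>0$. By integration, this implies $I_2[R]\ge I_2[R']$. In Birnbaum's terminology, $R'$ is the more peaked of the two \cite{Birnbaum}. The function $I_2[R]-I_2[R']$ is even, decays exponentially, and has derivative $I_1[R']-I_1[R]$. It follows that $R\succeq R'$ is equivalent to $R-R'\in y^2\U$. The order is hence preserved under mixtures and under multiplication by normalised elements of $\U$. Every normalised $R$ satisfies $R\succeq1$. To bound the tail of a product from below, we may thus discard any factors, or replace them by more peaked ones.

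We shall compare with powers of a Laplace factor. With $z=x/\sigma>0$, elementary convolutions give
\begin{subequations}\label{Laplace tails}
\begin{align}
I_1[L_\sigma]&=\tfrac12e^{-z}, & I_2[L_\sigma]&=\tfrac12\sigma e^{-z},\\
I_1[L_\sigma^2]&=\tfrac14(2+z)e^{-z}, & I_2[L_\sigma^2]&=\tfrac14\sigma(3+z)e^{-z},\\
I_1[L_\sigma^3]&=\tfrac1{16}(8+5z+z^2)e^{-z}, & I_2[L_\sigma^4]&=\tfrac1{96}\sigma(105+57z+12z^2+z^3)e^{-z}.
\end{align}
\end{subequations}

\subsection{The drifted Rindler term $R_1$}

Let $\mu=\kappa^2\in(0,a^2]$, $L=L_{\kappa/(2\pi)}$ and $\Lambda=L_{1/\beta}$. The inequality $1/(e^z+1)\ge\frac12e^{-z}$ for $z>0$ shows that $\ell_\kappa\succeq L$, and hence $\ell_\kappa^2\succeq L$. From \eqref{chi mu} and $\kappa^2=a^2(1-v^2)$ we obtain
\begin{equation}\label{geometric}
M_\mu\succeq L\chi_\mu\succeq\frac{(1-v^2)L}{1-v^2L}=\Lambda.
\end{equation}
The final bound is independent of $\mu$. By \eqref{kernel series},
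\begin{equation}
Z_\mu:=360\,K\,\psi'(-\mu y^2)\,M_\mu^{p+1}=\sum_{k=1}^\infty\omega_kZ_{\mu,k},\qquad Z_{\mu,k}=K\,L_{\kappa/(2\pi k)}^2\,\chi_\mu\,M_\mu^p,
\end{equation}
where $Z_\mu$ and all the $Z_{\mu,k}$ are normalised elements of $\U$. We set $z=\beta x$.

For $n=1$, \eqref{geometric} gives $Z_{\mu,k}\succeq\Lambda^2$ for all $k$, and $Z_{\mu,1}\succeq\Lambda^3$. We have
\begin{equation}
N_1=\tfrac12e^{-z}\bigl(1+\tanh\tfrac z2\bigr)\le\tfrac14(2+z)e^{-z}=I_1[\Lambda^2],
\end{equation}
and therefore, by \eqref{Laplace tails},
\begin{equation}\label{Z1}
I_1[Z_\mu]-N_1\ge\omega_1\bigl(I_1[\Lambda^3]-I_1[\Lambda^2]\bigr)\ge\tfrac1{16}\,\omega_1\,z\,e^{-z}.
\end{equation}

For $n=2$, \eqref{geometric} gives $Z_{\mu,1}\succeq\Lambda^4$, and we discard the terms with $k\ge2$. The inequality $u\coth u\le1+u^2/3$ and \eqref{Laplace tails} give
\begin{equation}
\beta N_2=\tfrac z2e^{-z}\bigl(1+\coth\tfrac z2\bigr)\le\bigl(1+\tfrac12z+\tfrac1{12}z^2\bigr)e^{-z}\le\tfrac{32}{35}\,\beta I_2[\Lambda^4].
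\end{equation}
Hence
\begin{equation}\label{Z2}
I_2[Z_\mu]-N_2\ge\bigl(\omega_1-\tfrac{32}{35}\bigr)I_2[\Lambda^4],
\end{equation}
and the coefficient is positive because $\omega_1=90/\pi^4>90/98>32/35$.

By \eqref{criterion}, \eqref{Z1} and \eqref{Z2}, we have $y^{-n}Z_\mu\in\Hh_+$ in both cases. Integration over $\mu$ as in \eqref{R1} gives the first statement in \eqref{tail outcome}.

\subsection{The parator term $R_2$}

Let $\bar I_n=\frac12\bigl(I_n[M_P]+I_n[M_P^2]\bigr)$. Since $M_P^2\succeq M_P$, we have $I_n[M_P^2]\ge\bar I_n$. Discarding all but the parator factors in \eqref{R2}, we find
\begin{equation}\label{R2 bound}
I_n[KR_2]\ge B(0)\bigl(I_n[M_P]+I_n[M_P^2]\bigr)+U_1(0)\,I_n[M_P^2]\ge R_2(0)\,\bar I_n.
\end{equation}
It remains to check that $\bar I_n\ge N_n$.

Now let $z=\sqrt{12}\,x/a$, $\theta=\pi/\sqrt{12}$ and $\delta=1-\theta$, so that $\beta x=2\theta z$ and $0<\delta<\frac1{10}$. From \eqref{Laplace tails},
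\begin{equation}
\frac{\bar I_1}{N_1}=\Bigl(1+\frac z4\Bigr)\cosh(\theta z)\,e^{-\delta z},\qquad\frac{\bar I_2}{N_2}=\frac{5\theta}4\Bigl(1+\frac z5\Bigr)\sinch(\theta z)\,e^{-\delta z}.
\end{equation}
Both ratios are at least $1$, because $5\theta/4>1$,
\begin{equation}
\cosh(\theta z)\ge\sinch(\theta z)\ge\cosh(\theta z/2)\ge\cosh(\delta z),
\end{equation}
and $e^{\delta z}\le(1+\delta z)\cosh(\delta z)$. The second statement in \eqref{tail outcome} now follows from \eqref{criterion} and \eqref{R2 bound}.

\begin{thebibliography}{99}

\bibitem{Fulling} S.~A. Fulling, ``Nonuniqueness of canonical field quantization in Riemannian space-time,'' Phys.\ Rev.\ D \textbf{7}, 2850 (1973).

\bibitem{Davies} P.~C.~W. Davies, ``Scalar particle production in Schwarzschild and Rindler metrics,'' J.\ Phys.\ A \textbf{8}, 609 (1975).

\bibitem{Unruh} W.~G. Unruh, ``Notes on black-hole evaporation,'' Phys.\ Rev.\ D \textbf{14}, 870 (1976).

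\bibitem{Letaw} J.~R. Letaw, ``Stationary world lines and the vacuum excitation of noninertial detectors,'' Phys.\ Rev.\ D \textbf{23}, 1709 (1981).

\bibitem{Bunney} C.~R.~D. Bunney, ``Stationary trajectories in Minkowski spacetimes,'' J.\ Math.\ Phys.\ \textbf{65}, 052501 (2024), arXiv:2310.04359.

\bibitem{BellLeinaas} J.~S. Bell and J.~M. Leinaas, ``Electrons as accelerated thermometers,'' Nucl.\ Phys.\ B \textbf{212}, 131 (1983).

\bibitem{Gooding} C.~Gooding, S.~Biermann, S.~Erne, J.~Louko, W.~G. Unruh, J.~Schmiedmayer and S.~Weinfurtner, ``Interferometric Unruh detectors for Bose-Einstein condensates,'' Phys.\ Rev.\ Lett.\ \textbf{125}, 213603 (2020).

\bibitem{Good} M.~Good, B.~A. Ju\'arez-Aubry, D.~Moustos and M.~Temirkhan, ``Unruh-like effects: Effective temperatures along stationary worldlines,'' JHEP \textbf{06}, 059 (2020), arXiv:2004.08225.

\bibitem{Biermann} S.~Biermann, S.~Erne, C.~Gooding, J.~Louko, J.~Schmiedmayer, W.~G. Unruh and S.~Weinfurtner, ``Unruh and analogue Unruh temperatures for circular motion in 3+1 and 2+1 dimensions,'' Phys.\ Rev.\ D \textbf{102}, 085006 (2020), arXiv:2007.09523.

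\bibitem{PL} L.~J.~A. Parry and J.~Louko, ``Connecting the circular and drifted Rindler Unruh effects,'' Phys.\ Rev.\ D \textbf{111}, 025012 (2025), arXiv:2409.19799.

\bibitem{Waiting} L.~J.~A. Parry, D.~Vidal-Cruzprieto, C.~J. Fewster and J.~Louko, ``Waiting around for Unruh,'' Class.\ Quantum Grav.\ \textbf{42}, 245012 (2025), arXiv:2508.19987.

\bibitem{OneSign} L.~J.~A. Parry, C.~J. Fewster and J.~Louko, ``When one sign is not enough: 2+1 circular motion Unruh effect at low energies,'' arXiv:2607.07686.

\bibitem{Han} S.~Han, Z.~Imani, J.~Feng and R.~B. Mann, ``Unruh-like effects and correlation harvesting between particle detectors in uniform motion in (2+1)-dimensional Minkowski spacetime,'' arXiv:2611.29038.

\bibitem{DeWitt} B.~S. DeWitt, ``Quantum gravity: the new synthesis,'' in \emph{General Relativity: An Einstein Centenary Survey}, edited by S.~W. Hawking and W.~Israel (Cambridge University Press, 1979).

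\bibitem{DJ} S.~Dharmadhikari and K.~Joag-Dev, \emph{Unimodality, Convexity, and Applications} (Academic Press, 1988).

\bibitem{Birnbaum} Z.~W. Birnbaum, ``On random variables with comparable peakedness,'' Ann.\ Math.\ Statist.\ \textbf{19}, 76 (1948).

\bibitem{Feller} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd edition (Wiley, 1971).

\bibitem{Matsuda} T.~Matsuda, ``The Unruh effect beyond uniform acceleration: two competing origins of the detector response,'' arXiv:2612.40185.

\bibitem{Takagi} S.~Takagi, ``Vacuum noise and stress induced by uniform acceleration: Hawking-Unruh effect in Rindler manifold of arbitrary dimension,'' Prog.\ Theor.\ Phys.\ Suppl.\ \textbf{88}, 1 (1986).

\bibitem{LoukoToussaint} J.~Louko and V.~Toussaint, ``Unruh-DeWitt detector's response to fermions in flat spacetimes,'' Phys.\ Rev.\ D \textbf{94}, 064027 (2016).

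\end{thebibliography}

\end{document}
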